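\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\poly}{poly}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[No Succinct Criterion for Algebraic Independence]{Algebraic Independence
in Positive Characteristic Has No Succinct Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In zero or large characteristic, the Jacobian criterion decides algebraic
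independence from $n$ field elements per polynomial: its gradient at a random
point. The criteria known for small characteristic $p$, beginning with the
Witt-Jacobian, attach exponentially large data to each polynomial. We prove
that every criterion must do so.

Replace each polynomial by a signature, computed in an arbitrary way with shared
randomness, and ask that the signatures determine independence. For fixed $p$,
multilinear polynomials in $n$ variables need signatures of $2^{\Omega(n)}$
bits, and those of degree $d\le n^{1-\varepsilon}$ need $n^{\Omega(d)}$ bits.
Both bounds are optimal up to the constant in the exponent. The length remains
superpolynomial as long as $\log p=o(n/\log n)$, while the Jacobian applies once
$\log p>n\log n$.

We also show that adaptive black-box testing of two bivariate polynomials of
degree $d$ costs $\Omega((d/p)^{1/3})$, even with access to derivatives and
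$p$-adic lifts. This is exponential in $\log d$, whereas constant cost suffices
for $p>d^2$. Both results are unconditional.
\end{abstract}

\maketitle

\section{Introduction}

A list $f_1,\dots,f_r\in k[x_1,\dots,x_n]$ is \emph{algebraically dependent} if
it satisfies a nonzero polynomial relation over the field $k$, and
\emph{independent} otherwise. The relation can have exponential degree and be
hard to compute \cite{Kay09}. In characteristic zero there is no need to find
it. By Jacobi's criterion, the $f_i$ are independent exactly when their gradients
are linearly independent, and this can be checked at one random point. The same
holds in characteristic $p>d^r$, where $d$ bounds the degrees
\cite{DGW09,BMS13}.

The strength of this criterion is that it \emph{compresses}. A polynomial may
have exponentially many coefficients. Yet $n$ numbers, computed without looking
at the other polynomials, tell us all we need to know about it. The randomized
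polynomial time test rests on this fact.

For smaller $p$ the gradient forgets too much. The monomials
\begin{equation}\label{eq:example}
  yx_1,\quad yx_2,\quad yx_3,\quad yx_1x_2x_3
\end{equation}
are independent over every field, but their exponent matrix has determinant
$\pm2$, so their Jacobian is singular over $\F_2$. The problem of finding a
replacement goes back to \cite{DGW09}. Mittmann, Saxena and Scheiblechner
\cite{MSS14} gave the first criterion valid for all $p$, by replacing $df_i$
with a differential $d[f_i]$ in the de Rham-Witt complex. Their test evaluates
$p$-adic lifts of the $f_i$ at exponentially many points. They asked for an
efficient version of it, and more broadly for a Jacobian-type criterion that
would carry the known applications to all fields. Pandey, Saxena and Sinhababu
\cite{PSS18} replaced the gradient by a Taylor expansion up to the inseparable
degree, which again has exponential size in general. Guo, Saxena and Sinhababu
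\cite{GSS19} put the problem in $\mathrm{AM}\cap\mathrm{coAM}$ by counting
points; see \cite{BSTW26} for a recent account.

We show that the exponential size of these criteria is inherent. \emph{In small
characteristic, no way of compressing the individual polynomials preserves
algebraic independence.} Here `small' extends almost to the point where the
classical Jacobian starts to work.

The negative results known so far are qualitative. Some algebraic matroids in
characteristic $p$ are not linear over any field \cite{Ing71}. Recently it was
shown that their duals need not be algebraic \cite{LL26} and that recognizing
them is undecidable \cite{BY26}. These theorems concern the existence of
representations. They leave room for a short criterion that uses, say, $p$-adic
valuations or several matrices over different rings. To our knowledge, no
superpolynomial lower bound was known in either of the models below.

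\subsection{Main results}

We work over $\F_p$. Independence is unaffected by extending the field, so the
lower bounds hold over every field of characteristic $p$. Logarithms are binary.

{\bf [Signatures]}
A \emph{signature scheme of length $c$} for a set $\mathcal P$ of $n$-variate
polynomials consists of a random seed $\omega$, maps
$\sigma_\omega\colon\mathcal P\to\{0,1\}^c$, and a decision rule. For all
$r\le n$ and $f_1,\dots,f_r\in\mathcal P$, the rule must tell from
$\omega,\sigma_\omega(f_1),\dots,\sigma_\omega(f_r)$ whether the $f_i$ are
independent, with error probability at most $1/3$. The maps and the rule are
arbitrary; they need not be algebraic or efficiently computable.

Our bound holds in a more generous model.

{\bf [Protocols]}
Alice holds $f_1$ and Bob holds $f_2$. They share a random seed and exchange at
most $c$ bits, in any number of rounds. A referee sees the seed, the
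conversation, and all of $f_3,\dots,f_r$. He must decide independence with error
probability at most $1/3$. We call $c$ the \emph{cost}. A signature scheme of
length $c$ gives a protocol of cost $2c$.

\begin{thm}[No short signatures]\label{thm:main}
There is an absolute constant $\gamma>0$ with the following property. Let $p$ be
a prime, let $n\ge3d$, and let $t\ge1$ be an integer such that
\begin{enumerate}[(a)]
\item $t$ is a power of $p$ and $2t\le d$, \ or
\item $6t\lceil\log(pt)\rceil<d$.
\end{enumerate}
Then every signature scheme, and every protocol, for the multilinear polynomials
of degree at most $d$ in $\F_p[x_1,\dots,x_n]$ has length, respectively cost, at
least
\[
  \gamma\cdot\Bigl(\frac{n}{2d}\Bigr)^{t/4}.
\]
\end{thm}

Let $c(p,n,d)$ be the least length of a signature scheme for these polynomials.

\begin{cor}[Threshold]\label{cor:threshold}\leavevmode
\begin{enumerate}[(1)]
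\item Fix $p$ and $\varepsilon>0$, and let $n\to\infty$. Then
$c(p,n,n)=2^{\Theta(n)}$, and $c(p,n,d)=n^{\Theta(d)}$ for
$2p\le d\le n^{1-\varepsilon}$.
\item For all $p$ we have $c(p,n,n)=\Omega\bigl(2^{\delta n/\log(pn)}\bigr)$ with
an absolute constant $\delta>0$. This is superpolynomial in $n$ and $\log p$
whenever $\log p=o(n/\log n)$.
\item If $n\ge4$ and $p>n^n$, then $c(p,n,n)\le n\lceil\log p\rceil$.
\end{enumerate}
\end{cor}

So for fixed $p$, a signature is as long as a fixed power of the full list of
coefficients. Moreover, the value of $\log p$ at which succinct criteria begin to
exist is determined up to a factor of about $\log^2n$.

Theorem~\ref{thm:main} applies to the number of bits read by a black-box test
whose queries to $f_i$ do not depend on the other polynomials. It applies to the
memory of an algorithm that reads the polynomials once, one after another. It
also applies to every criterion that assembles a `Jacobian polynomial' from data
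attached to the individual $f_i$ (Remark~\ref{rem:criteria}).

An algorithm could instead let the answers for one polynomial steer its queries
to another. Our second result handles such algorithms.

{\bf [Black boxes]}
A box hides $f,g\in\Z[x,y]$, which we regard as lifts of polynomials over $\F_p$.
A query names a finite commutative ring $R$ with $p^\lambda$ elements and a point
of $R^2$. It returns the values of $f$ and $g$ at this point and has \emph{cost}
$\lambda$. This covers extension fields, Galois rings, truncated Witt vectors, and
Taylor expansions over any of them.

\begin{thm}[No black-box test]\label{thm:blackbox}
Let $T\ge4$ and $d\ge800\,pT^3$. No adaptive randomized algorithm of total cost at
most $T$ decides, with error probability at most $1/3$ for all $f,g$ of degree at
most $d$, whether $f\bmod p$ and $g\bmod p$ are algebraically independent.
\end{thm}

The setting of \cite{MSS14} is that of arithmetic circuits, where $d$ can be
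exponential in the input size. For fixed $p$, Theorem~\ref{thm:blackbox} shows
that their degeneracy condition cannot be tested by $\poly(\log d)$ evaluations
of the Witt-Jacobian polynomial in rings of bit size $\poly(\log d)$, however the
points are chosen.

We do not decide whether independence of circuits over a finite field can be
tested in randomized polynomial time. The two theorems constrain such a test, but
an algorithm that inspects the gates of all the circuits together escapes both.

\subsection{Our approach}

The proof of Theorem~\ref{thm:main} has three steps.

First, we generalize \eqref{eq:example}. We construct an integer hyperplane that
misses the corner $\one$ of the cube $\{0,1\}^m$, although no polynomial over
$\F_p$ of degree less than $t$ separates this corner from the cube points on the
hyperplane. Transcendence degree sees the hyperplane, because monomials are
independent exactly when their exponent vectors are linearly independent over
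$\mathbb Q$. In case (a) the construction is a lemma of Heged\H{u}s \cite{Heg10}.
For large $p$ we use binary weights, together with symmetrization in the style
of \cite{MP69}.

Second, we plant this hyperplane on a random set $S$ of $m$ variables. The
monomials on the hyperplane get random coefficients, which mask the presence or
absence of the single monomial $x^S$. A dimension count shows that a small space
of \emph{linear} measurements detects $x^S$ for only a small fraction of the
sets $S$. The count follows the method of Frankl and Wilson \cite{FW81}. It is
related to the minrank bounds used in index coding \cite{LS09}, and to the
passage from degree to rank in \cite{PR18}.

Third, we split the masked polynomial into three additive shares, one for each
player. The probability that the referee accepts is then a convolution. By the
almost-periodicity method of Croot and Sisask \cite{CS10}, as developed in
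\cite{San12,SS16}, it is nearly invariant under a subspace of codimension
$O(c^4)$. So an arbitrary protocol is no better than $O(c^4)$ linear
measurements. Reductions to linear sketches with many players appear in
\cite{LNW14,HLY19}; almost-periodicity lets us use only two senders.

For Theorem~\ref{thm:blackbox} we take a random $f$, and let $g$ be a random
polynomial in $f$, with or without an added $Q$-th power. For a large power $Q$ of
$p$, this term is invisible to Taylor expansions of small order. It can be
detected only through a coincidence among the values of $f$, and a birthday bound
finishes the proof.

\subsection{Organization}

We collect tools in \S\ref{sec:prelim} and recall the Jacobian as a signature
scheme in \S\ref{sec:jacobian}. The hyperplanes are constructed in
\S\ref{sec:hyperplanes}. Theorem~\ref{thm:main} and
Corollary~\ref{cor:threshold} are proved in \S\ref{sec:signatures}, and
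Theorem~\ref{thm:blackbox} in \S\ref{sec:blackbox}. Appendix~\ref{app} proves the
form of almost-periodicity that we need.

\section{Preliminaries}\label{sec:prelim}

We write $[m]=\{1,\dots,m\}$, and $\binom{[N]}{m}$ for the set of $m$-subsets of
$[N]$. A subset is identified with its indicator vector, and
$x^a=\prod_{j\in a}x_j$. For an integer vector $\alpha$, the sum of its entries is
$|\alpha|$. Averages over finite sets are uniform and denoted by $\E$.

\subsection{Gradings}

\begin{lem}[Weights]\label{lem:weights}
Give integer weights to the variables of a polynomial ring over $k$. If
$g_1,\dots,g_j$ are homogeneous of weight $0$, then a monomial $u$ of nonzero
weight is transcendental over $k(g_1,\dots,g_j)$.
\end{lem}
\begin{proof}
In a relation $\sum_ic_iu^i=0$ with $c_i\in k[g_1,\dots,g_j]$, the summands are
homogeneous of distinct weights. Hence each $c_i$ is zero.
\end{proof}

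\subsection{Binomial coefficients}

For $\beta\in\N$ we view $\binom{\kappa}{\beta}$ as an integer-valued polynomial
in $\kappa\in\Z$. For vectors we put
$\binom{\kappa}{\beta}=\prod_i\binom{\kappa_i}{\beta_i}$.

\begin{lem}[Binomials modulo $p$]\label{lem:binom}\leavevmode
\begin{enumerate}[(i)]
\item If $s+1=ap^j$ with $1\le a\le p$, then $p\nmid\binom{s}{\beta}$ for
$0\le\beta\le s$.
\item If $Q$ is a power of $p$ and $0\le\beta<Q$, then
$\binom{\kappa+Q}{\beta}\equiv\binom{\kappa}{\beta}\pmod p$ for all $\kappa\in\Z$.
\item Let $F\colon\Z^j\to\F_p$ be the reduction of an integer-valued polynomial
of degree less than $t$. If $F(\alpha)=0$ for all $\alpha\in\N^j$ with
$|\alpha|<t$, then $F=0$.
\end{enumerate}
\end{lem}
\begin{proof}
In (i), each base-$p$ digit of $\beta$ is at most the corresponding digit of $s$,
so Lucas' theorem applies. For (ii), compare coefficients in
$(1+X)^{\kappa+Q}=(1+X)^\kappa(1+X^Q)$ over $\F_p$. For (iii), use Newton's
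formula $F(\lambda)=\sum_{|\alpha|<t}(\Delta^\alpha F)(0)\binom{\lambda}{\alpha}$.
The finite difference $(\Delta^\alpha F)(0)$ is an integer combination of the
values $F(\alpha')$ with $0\le\alpha'\le\alpha$.
\end{proof}

\subsection{Rectangles and almost-periods}

A deterministic conversation of at most $c$ bits partitions the pairs of inputs of
Alice and Bob into at most $2^c$ product sets $A\times B$, one for each transcript
\cite{KN97}. These sets are called \emph{rectangles}.

The next lemma is a version of $L^\infty$-almost-periodicity (cf.\ \cite{SS16})
for a family of functions. It is essential that one subspace serves the whole
family.

\begin{lem}[Almost-periods]\label{lem:periods}
Let $G$ be a finite $\F_p$-vector space, let $L\ge1$, and let $A,B\subseteq G$
satisfy $|A||B|\ge2^{-L}|G|^2$. Let $(F_S)$ be a finite family of functions
$G\to[0,1]$, and put
\[
  P_S(h)=\E_{a\in A,\,b\in B}F_S(h+a+b).
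\]
Then there is a subspace $V\subseteq G$ of codimension $O(L^4)$ such that
\[
  \E_S\ \max_{h\in G,\,v\in V}|P_S(h+v)-P_S(h)|\le\tfrac1{20}.
\]
The implied constant is absolute.
\end{lem}

\section{The Jacobian as a signature}\label{sec:jacobian}

\begin{lem}[Large characteristic]\label{lem:jacobian}
Let $n\ge4$, $d\ge2$ and $p>d^n$. The polynomials of degree at most $d$ in
$\F_p[x_1,\dots,x_n]$ have a signature scheme of length $n\lceil\log p\rceil$.
\end{lem}
\begin{proof}
Choose $\omega\in\F_p^n$ uniformly and let $\sigma_\omega(f)=\nabla f(\omega)$.
For $p>d^n$, the rank of the Jacobian matrix over $\F_p(x_1,\dots,x_n)$ equals the
transcendence degree \cite{BMS13}. A minor has degree at most $n(d-1)$. By
\cite{Sch80}, the rank drops at $\omega$ with probability at most
$n(d-1)/p\le1/3$.
\end{proof}

In the same way, for $d\ge6$ and $p>d^2$, two queries over
$\F_p[\epsilon]/(\epsilon^2)$ solve the problem of Theorem~\ref{thm:blackbox}.

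\begin{rem}\label{rem:criteria}
Suppose that each $f$ is assigned a list $\Lambda(f)$ of $M$ polynomials over
$\F_p$, of degree at most $D$, in any variables. Suppose that independence is
equivalent to $\Theta_r(\Lambda(f_1),\dots,\Lambda(f_r))\ne0$ for polynomials
$\Theta_r$ of degree at most $D$. Evaluating $\Lambda(f)$ at a random point over a
field with at least $3D^2$ elements gives signatures of length $O(M\log(pD))$.
Hence $M\log(pD)$ obeys the bound of Theorem~\ref{thm:main}, however $\Lambda$ and
$\Theta_r$ are defined.
\end{rem}

\section{Hyperplanes invisible modulo $p$}\label{sec:hyperplanes}

For $w\in\Z^m$ and $K\subseteq[m]$ write $w(K)=\sum_{i\in K}w_i$.

\begin{defn}
Let $w\in\Z^m$, $W\in\Z$ and $\cH=\{K\subseteq[m]\mid w(K)=W\}$. We call $\cH$
\emph{$t$-invisible} if $[m]\notin\cH$ and every multilinear
$P\in\F_p[X_1,\dots,X_m]$ of degree less than $t$ that vanishes on $\cH$ also
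vanishes at $\one=(1,\dots,1)$.
\end{defn}

The monomial $X_1\cdots X_m$ shows that this forces $t\le m$.

\begin{lem}[Existence]\label{lem:existence}
There is a $t$-invisible hyperplane with $m\le6t\lceil\log(pt)\rceil$. If $t$ is
a power of $p$, there is one with $m=2t-1$.
\end{lem}
\begin{proof}
Let $Q$ be the least power of $p$ with $Q\ge t$. In both cases we take $m=\ell s$,
with $s$ as in Lemma~\ref{lem:binom}(i). We split $[m]$ into blocks
$B_0,\dots,B_{\ell-1}$ of size $s$ and give weight $2^i$ to each element of $B_i$.
The \emph{profile} of $K\subseteq[m]$ is the vector $\kappa=(|K\cap B_i|)_i$, so
that $w(K)=\sum_i2^i\kappa_i$.

\emph{Symmetrization.} For $\kappa\in\{0,\dots,s\}^\ell$, the number of sets with
profile $\kappa$ is prime to $p$. So we can average a multilinear $P$ of degree
less than $t$ over these sets. A monomial with profile $\beta$ has average
\[
  \prod_i\binom{s-\beta_i}{\kappa_i-\beta_i}\binom{s}{\kappa_i}^{-1}
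  =\prod_i\binom{\kappa_i}{\beta_i}\binom{s}{\beta_i}^{-1}.
\]
Hence the average of $P$ has the form
\[
  \bar P(\kappa)=\sum_{|\beta|<t}c_\beta\binom{\kappa}{\beta},\qquad c_\beta\in\F_p.
\]
This formula defines $\bar P$ on all of $\Z^\ell$. By Lemma~\ref{lem:binom}(ii),
it has period $Q$ in each coordinate. Also $\bar P(s,\dots,s)=P(\one)$. If $P$
vanishes on $\cH$, then $\bar P(\kappa)=0$ for every
$\kappa\in\{0,\dots,s\}^\ell$ with $\sum_i2^i\kappa_i=W$.

\emph{The case $t=Q$.} Take $\ell=1$, $s=2t-1$ and $W=t-1$. Then $[m]\notin\cH$.
If $P$ vanishes on $\cH$, then $P(\one)=\bar P(2t-1)=\bar P(t-1)=0$.

\emph{The general case.} Take $\ell=\lceil\log(pt)\rceil$, so that $2^\ell\ge Q$.
Define $j$ by $p^j\le3t<p^{j+1}$, and put $s+1=\lceil3t/p^j\rceil\,p^j$. Then
Lemma~\ref{lem:binom}(i) applies, and $3t-1\le s<6t$.

The full set has weight $W_1=s(2^\ell-1)$. As $\kappa^0$ runs through
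$\{t-1,t\}^\ell$, the sum $\sum_i2^i\kappa^0_i$ runs through $2^\ell$ consecutive
integers. So we can choose $\kappa^0$ with
\[
  W:=\sum_i2^i\kappa^0_i\equiv W_1\pmod Q.
\]
Since $t<s$, we have $W<W_1$, and thus $[m]\notin\cH$.

The vectors $2e_i-e_{i+1}$, for $0\le i\le\ell-2$, form a basis of the lattice
$\{\kappa\in\Z^\ell\mid\sum_i2^i\kappa_i=0\}$. Therefore
\[
  \kappa(\lambda)=\kappa^0+\sum_i\lambda_i(2e_i-e_{i+1}),\qquad\lambda\in\Z^{\ell-1},
\]
runs through all integer vectors of weight $W$. If $\lambda\ge0$ and
$|\lambda|<t$, then every entry of $\kappa(\lambda)$ lies between $0$ and
$3t-2\le s$.

Let $P$ vanish on $\cH$. Then $\bar P(\kappa(\lambda))=0$ for these $\lambda$, and
so for all $\lambda$ by Lemma~\ref{lem:binom}(iii). In particular, $\bar P$
vanishes at $(s,\dots,s)-(W_1-W)e_0$. This point is congruent to $(s,\dots,s)$
modulo $Q$. Hence $P(\one)=0$.
\end{proof}

We use invisibility in a dual form.

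\begin{lem}[Multiplier]\label{lem:multiplier}
If $\cH$ is $t$-invisible, then there is a multilinear
$Y\in\F_p[X_1,\dots,X_m]$ of degree at most $m-t$ such that $Y(\one)=1$ and
$Y(K)=0$ for all $K\notin\cH\cup\{[m]\}$.
\end{lem}
\begin{proof}
On multilinear polynomials of degree less than $t$, evaluation at $\one$ is a
linear combination of the evaluations at the points of $\cH$. So there is a
function $\zeta\colon\{0,1\}^m\to\F_p$, supported on $\cH\cup\{[m]\}$, such that
$\zeta(\one)=1$ and $\sum_K\zeta(K)P(K)=0$ whenever $\deg P<t$.

Let $Y$ be the multilinear polynomial with $Y(K)=(-1)^{m-|K|}\zeta(K)$. By M\"obius
inversion, the coefficient of $X^U$ in $Y$ is
\[
  \sum_{K\subseteq U}(-1)^{|U|-|K|}Y(K)
  =(-1)^{m-|U|}\sum_K\zeta(K)\prod_{i\notin U}(1-K_i).
\]
This is zero when $m-|U|<t$.
\end{proof}

\section{Signatures: Proving Theorem \ref{thm:main}}\label{sec:signatures}

Let $p,n,d,t$ be as in the theorem. By Lemma~\ref{lem:existence} there is a
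$t$-invisible hyperplane $\cH$, given by $w$ and $W$, with $m\le d-1$. Put
$N=n-3$, so that $N\ge3m$. We name the variables $x_1,\dots,x_N,y,z_1,z_2$.

\subsection{The hard instances}

Let $G$ be the $\F_p$-vector space with basis $\{x^a\mid a\in\binom{[N]}{m}\}$.
For $S\in\binom{[N]}{m}$, identify $S$ with $[m]$ in increasing order. This gives
each $j\in S$ a weight $w_j$ and turns $\cH$ into a family of subsets of $S$. Define
\[
  \cM_S=\Bigl\{a\in\tbinom{[N]}{m}\Bigm|a\cap S\in\cH\Bigr\},\qquad
  H_S=\operatorname{span}\{x^a\mid a\in\cM_S\}\subseteq G.
\]
Note that $S\notin\cM_S$. For each $S$, fix a maximal algebraically independent
subset $\mathcal B_S$ of the monomials $\{yx^a\mid a\in\cM_S\}$.

Given $S$, a bit $b$, and elements $\varphi_1,\varphi_2\in G$ and $h\in H_S$, put
\[
  \psi=\varphi_1+\varphi_2+h+b\,x^S.
\]
The corresponding instance is the list
\begin{equation}\label{eq:instance}
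  f_1=z_1+y\varphi_1,\qquad f_2=z_2+y\varphi_2,\qquad f_3=z_1+z_2+y\psi,\qquad
  \mathcal B_S.
\end{equation}
All its members are multilinear of degree at most $m+1\le d$.

\begin{lem}[Correctness]\label{lem:correct}
The list \eqref{eq:instance} has at most $n$ members. It is algebraically
independent if and only if $b=1$.
\end{lem}
\begin{proof}
Give $x_j$ the weight $w_j$ for $j\in S$, give $y$ the weight $-W$, and give all
other variables the weight $0$. For $a\in\cM_S$ the monomial $yx^a$ has weight
$0$. The monomial $yx^S$ has weight $w([m])-W\ne0$. By Lemma~\ref{lem:weights}, it
is transcendental over $K=\F_p(\mathcal B_S)$. In particular
$|\mathcal B_S|\le N$, which proves the first claim.

We may replace $f_3$ by $f_3-f_1-f_2=yh+b\,yx^S$. The polynomials $f_1,f_2$ are
independent over $\F_p(x_1,\dots,x_N,y)$, because of $z_1$ and $z_2$. So the list
is independent if and only if $yh+b\,yx^S$ is transcendental over $K$. The element
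$yh$ is algebraic over $K$, by the maximality of $\mathcal B_S$. The second claim
follows.
\end{proof}

\subsection{Linear measurements}

Let $V\subseteq G$ be a subspace. We say that $V$ \emph{exposes} $S$ if
$x^S\notin V+H_S$. This means that the class of $h+b\,x^S$ modulo $V$ determines
$b$.

\begin{lem}[Few sets are exposed]\label{lem:count}
If $V$ exposes at least a quarter of the sets $S\in\binom{[N]}{m}$, then
$\codim V\ge\frac18(n/2d)^t$.
\end{lem}
\begin{proof}
View a linear form $\mu$ on $G$ as the function $a\mapsto\mu(x^a)$ on
$\binom{[N]}{m}$. Let $\mathcal E$ be the space of forms that vanish on $V$, so
$\dim\mathcal E=\codim V$. Let $\cY$ be the space of functions on $\binom{[N]}{m}$
given by polynomials of degree at most $m-t$ in the indicator vector of $a$. Since
$N\ge3m$, we have
\[
  \dim\cY\le\sum_{j\le m-t}\binom Nj\le2\binom N{m-t}.
\]

Suppose that $S$ is exposed. Then some $\mu_S\in\mathcal E$ vanishes on $\cM_S$
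and has $\mu_S(S)=1$. With $Y$ from Lemma~\ref{lem:multiplier}, the function
$Y_S(a)=Y(a\cap S)$ lies in $\cY$. Because $a\cap S=S$ only for $a=S$, it is
supported on $\cM_S\cup\{S\}$, and $Y_S(S)=1$. So the pointwise product
$\mu_SY_S$ is the indicator function of the single point $S$.

These indicator functions are linearly independent. They lie in the span of the
products of $\mathcal E$ and $\cY$, which has dimension at most
$\dim\mathcal E\cdot\dim\cY$. Hence
\[
  \codim V\ge\frac18\cdot\frac{\binom Nm}{\binom N{m-t}}
  =\frac18\prod_{j=m-t+1}^m\frac{N-j+1}{j}
  \ge\frac18\Bigl(\frac{N-m+1}{m}\Bigr)^t.
\]
Finally $m<d$, and $N-m+1\ge n-d-1\ge n/2$ because $n\ge3d\ge6$.
\end{proof}

\subsection{Arbitrary protocols}

\begin{lem}[Linearization]\label{lem:linearize}
Suppose a protocol of cost $c$ has error probability at most $1/3$ on every
instance \eqref{eq:instance}. Then $c\ge1$, and some subspace $V\subseteq G$ of
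codimension $O(c^4)$ exposes at least a quarter of the sets $S$.
\end{lem}
\begin{proof}
Choose $S$, $b$, $\varphi_1$, $\varphi_2$ uniformly and independently, and then
$h\in H_S$ uniformly. Fix a seed for which the error probability under this
distribution is at most $1/3$. Say that the referee \emph{accepts} if he answers
`independent'. By Lemma~\ref{lem:correct},
\begin{equation}\label{eq:advantage}
  \Pr[\text{accept}\mid b=1]-\Pr[\text{accept}\mid b=0]\ge\tfrac13.
\end{equation}
The referee's own input is a function of $(S,\psi)$. This pair is independent of
$b$, so $c\ge1$.

The transcript depends only on $(\varphi_1,\varphi_2)$, and it partitions
$G\times G$ into at most $2^c$ rectangles. The rectangles of density less than
$2^{-c-6}$ have total probability at most $1/64$. Hence there is a rectangle
$A\times B$ of density at least $2^{-c-6}$ such that, conditioned on it, the
difference in \eqref{eq:advantage} is at least $1/3-1/64$.

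For this transcript, the referee's answer is some function
$F_S(\psi)\in\{0,1\}$. Conditioned on the rectangle, $(\varphi_1,\varphi_2)$ is
uniform in $A\times B$ and independent of $(S,h,b)$. In the notation of
Lemma~\ref{lem:periods}, we therefore have
\[
  \E_SD_S\ge\tfrac13-\tfrac1{64},\qquad\text{where}\quad
  D_S=\E_{h\in H_S}\bigl(P_S(h+x^S)-P_S(h)\bigr).
\]
Apply that lemma with $L=c+6$. It yields a subspace $V$ of codimension $O(c^4)$.

Suppose that $V$ does not expose $S$, and write $x^S=v+h_0$ with $v\in V$ and
$h_0\in H_S$. Translation by $h_0$ preserves the uniform distribution on $H_S$, so
\[
  D_S=\E_{h\in H_S}\bigl(P_S(h+v)-P_S(h)\bigr)
  \le\max_{h\in G,\,v'\in V}|P_S(h+v')-P_S(h)|.
\]
For exposed $S$ we use $D_S\le1$. Averaging over $S$ shows that the fraction of
exposed sets is at least $\frac13-\frac1{64}-\frac1{20}>\frac14$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
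By Lemmas~\ref{lem:count} and~\ref{lem:linearize}, a protocol of cost $c$
satisfies $(n/2d)^t=O(c^4)$, with an absolute constant. A signature scheme of
length $c$ gives a protocol of cost $2c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:threshold}]
For (1), let $t$ be the largest power of $p$ with $2t\le d$. Then $t>d/2p$, so
case (a) gives $c(p,n,d)\ge\gamma(n/2d)^{d/8p}$ for $2\le d\le n/3$. Both lower
bounds follow, the first by taking $d=\lfloor n/4\rfloor$. For the upper bounds,
use the list of coefficients as the signature.

For (2), take $d=\lfloor n/4\rfloor$ and
$t=\bigl\lfloor(d-1)/(6\lceil\log(pn)\rceil)\bigr\rfloor$. If $t\ge1$, case (b)
gives the bound $\gamma2^{t/4}$. Otherwise $n/\log(pn)$ is bounded and the claim
is trivial. Part (3) follows from Lemma~\ref{lem:jacobian}.
\end{proof}

\begin{rem}
Both senders are needed. If $\varphi_2$ is dropped, the referee knows every
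coefficient of $\varphi_1$ outside $\cM_S\cup\{S\}$. Alice can then lift her
coefficients to $\Z$ and send the value and the gradient of the lift at $\one$.
From these the referee recovers the coefficient of $x^S$, and hence $b$. So a
$p$-adic lift defeats the linear bound of Lemma~\ref{lem:count} for one sender;
compare \cite{LS09}. With two senders the lifts do not add up, because of carries.
\end{rem}

\section{Black boxes: Proving Theorem \ref{thm:blackbox}}\label{sec:blackbox}

Every ring queried by an algorithm of cost at most $T$ is an algebra over
$\Lambda=\Z/(p^T)$. So it suffices to define the hidden polynomials over
$\Lambda$, and lift their coefficients to $\Z$ without raising the degree. Let
$\mathcal P\subset\Lambda[x,y]$ be the module of polynomials of degree at most $T$.

A query is a homomorphism $\Lambda[x,y]\to R$. Let $J$ be the intersection of the
kernels of the queries made so far. The answers depend only on $f$ and $g$ modulo
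$J$. The ring $\Lambda[x,y]/J$ embeds in the product of the queried rings, so it
has at most $p^T$ elements. Moreover,
\begin{equation}\label{eq:onto}
  \mathcal P\to\Lambda[x,y]/J\quad\text{is surjective}.
\end{equation}
Indeed, the images of the polynomials of degree at most $i$ form an increasing
chain of subgroups. Once two consecutive members agree, they are stable under
multiplication by $x$ and $y$, and so equal the whole ring.

A \emph{point} of $J$ is a maximal ideal $\fm\supseteq J$. Its \emph{degree} is the
degree of its residue field $k(\fm)$ over $\F_p$. The degrees of the points of $J$
add up to at most $T$.

\subsection{The hard instances}

Put $M=400T^2$, and let $e\ge0$ be the largest integer with $p^e<M$. Call a point
\emph{small} if its degree is at most $e$, and \emph{large} otherwise. The polynomial
\[
  \xi=x\prod_{j=1}^e\bigl(x^{p^j}-x\bigr)
\]
vanishes at every small point and has degree at most $2M$. Let $Q<pT$ be the least
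power of $p$ with $Q\ge T$.

Choose $f,u\in\mathcal P$ and a univariate $\Gamma$ over $\Lambda$ of degree at most
$T$, all uniformly and independently. For a bit $b$, put
\[
  g=\Gamma(f)+p\,u+b\,\xi^Q.
\]
The degrees of $f$ and $g$ are at most $800\,pT^3\le d$. If $b=0$, then $f$ and $g$
are dependent modulo $p$. If $b=1$, they are independent modulo $p$ unless
$f\bmod p$ lies in $\F_p[x]$. This exception has probability at most
$p^{-T}\le1/16$.

Call $J$ \emph{good} for $f$ if the value $f(\fm)$ generates $k(\fm)$ at every
large point $\fm$ of $J$, and the values at distinct large points have distinct
minimal polynomials over $\F_p$.

\subsection{Indistinguishability}

\begin{lem}[Absorption]\label{lem:absorb}
If $J$ is good for $f$, then $\xi^Q\equiv\Gamma_0(f)+p\,u_0\pmod J$ for some
$u_0\in\mathcal P$ and some univariate $\Gamma_0$ of degree at most $T$.
\end{lem}
\begin{proof}
The minimal polynomials of the values of $f$ at large points are distinct and have
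degree greater than $e$. At small points they have degree at most $e$, and there
$\xi$ vanishes. By the Chinese remainder theorem, some univariate $\Gamma_1$ over
$\F_p$ satisfies $\Gamma_1(f(\fm))=\xi(\fm)$ at every point of $J$.

Thus $\xi-\Gamma_1(f)$ is nilpotent in $\bar R=\Lambda[x,y]/(J,p)$. This
$\F_p$-algebra has dimension at most $T\le Q$. So $(\xi-\Gamma_1(f))^Q=0$, which
gives $\xi^Q=\Gamma_1(f)^Q$ in $\bar R$. The subalgebra $\F_p[f]$ of $\bar R$ is
spanned by $1,f,\dots,f^{T-1}$. Hence $\xi^Q\equiv\Gamma_0(f)$ modulo $(J,p)$ for
some $\Gamma_0$ of degree less than $T$. Now \eqref{eq:onto} supplies $u_0$.
\end{proof}

\begin{lem}[No coincidences]\label{lem:birthday}
Run a deterministic algorithm of cost at most $T$ on the distribution with $b=0$.
With probability at least $8/9$, its final ideal $J$ is good for $f$.
\end{lem}
\begin{proof}
Fix $\Gamma$ and $u$. The answers so far, and hence the next query, are determined
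by $f$ modulo the current ideal $J$. Condition on this residue class. Then $f$ is
uniform in a coset of $\mathcal P\cap J$.

The new points of the next query are comaximal with $J$ and with each other. By the
Chinese remainder theorem, and \eqref{eq:onto} for the next ideal, the values of $f$
at these points are uniform and independent.

Consider the large points in the order in which they appear. One of degree $\nu$ has
$p^\nu\ge M$. Its value lies in a proper subfield with probability at most
$2p^{-\nu/2}\le2/\sqrt M$. It is a root of the minimal polynomial of an earlier
value with probability at most $T/M$. There are at most $T$ points, so the total
failure probability is at most $2T/\sqrt M+T^2/M=1/10+1/400<1/9$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blackbox}]
Suppose such an algorithm exists. It answers `independent' with probability at least
$\frac23\cdot\frac{15}{16}$ when $b=1$, and at most $\frac13$ when $b=0$. Fix its
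random choices so that the difference of these probabilities still exceeds $1/4$.

Fix $f$ and a complete transcript whose ideal $J$ is good for $f$. Take
$\Gamma_0,u_0$ from Lemma~\ref{lem:absorb}. The translation
$(\Gamma,u)\mapsto(\Gamma+\Gamma_0,u+u_0)$ is a bijection from the pairs that
produce this transcript with $b=1$ onto those that produce it with $b=0$. So, given
$f$, each good transcript is equally likely for both values of $b$. Consequently the
remaining transcripts have the same total probability for both values. Averaged over
$f$, this probability is at most $1/9$ by Lemma~\ref{lem:birthday}. The two
acceptance probabilities therefore differ by at most $1/9$, a contradiction.
\end{proof}

\section{Discussion}

The Jacobian reduces a polynomial to a short summary that can be compared with the
summaries of all others. We have shown that this is special to zero and very large
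characteristic. The obstruction is not the use of derivatives, or of linear algebra
over a field. It is the amount of information that independence can depend on.

The complexity of the test for arithmetic circuits remains open. A natural next step
lies between our two theorems. Theorem~\ref{thm:main} holds in low degree, but it does
not let the referee speak. Theorem~\ref{thm:blackbox} allows full adaptivity, but its
bound is only polynomial in the degree. Is there an adaptive black-box test with
$\poly(n,d)$ queries in fixed characteristic?

Two smaller questions are whether the factor $1/4$ in the exponent of
Theorem~\ref{thm:main} can be removed, and where exactly the threshold for $\log p$
lies between $n/\log n$ and $n\log n$.

\appendix

\section{Proof of the almost-periodicity lemma}\label{app}

We follow the argument of \cite{CS10,San12,SS16}, with a norm adapted to families.
For a character $\chi$ of $G$ and a nonempty $X\subseteq G$, write
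$\chi(X)=\E_{x\in X}\chi(x)$. We use the following theorem of Chang \cite{Cha02}; see
\cite[\S4.6]{TV06} for general groups.

\begin{lem}[Chang]\label{lem:chang}
Let $X$ have density $\rho>0$ in a finite abelian group. The characters $\chi$ with
$|\chi(X)|\ge1/2$ lie in a group generated by $O(\log(2/\rho))$ characters. The
implied constant is absolute.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:periods}]
Let $\alpha,\beta$ be the densities of $A,B$. Both are at least $2^{-L}$. For a family
$U=(U_S)$ of real functions on $G$, put
\[
  \|U\|=\E_S\max_{h\in G}|U_S(h)|,\qquad(\tau_xU)_S(h)=U_S(h+x).
\]
This norm is invariant under every $\tau_x$. Set
\[
  j=\lceil L/4\rceil+4,\qquad\eta=\frac1{640j},\qquad
  k=\Bigl\lceil\frac1{2\eta^2}\ln\frac2{\eta\beta}\Bigr\rceil=O(L^3).
\]

\emph{Sampling.} For $\bar a=(a_1,\dots,a_k)\in G^k$, define the family $P^{\bar a}$ by
\[
  P^{\bar a}_S(h)=\E_{b\in B}\ \frac1k\sum_{i=1}^kF_S(h+b+a_i).
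\]
Call $x\in G$ \emph{bad} for $(S,\bar a)$ if $\frac1k\sum_iF_S(x+a_i)$ differs from
$\E_{a\in A}F_S(x+a)$ by more than $\eta$. Let $\theta_S(\bar a)$ be the density of
the bad elements. At most a fraction $\theta_S(\bar a)/\beta$ of any translate of $B$
is bad. Hence
\[
  |P_S^{\bar a}(h)-P_S(h)|\le\eta+\theta_S(\bar a)/\beta\qquad\text{for all }h\in G.
\]
For $\bar a$ uniform in $A^k$, Hoeffding's inequality shows that each $x$ is bad with
probability at most $2\exp(-2k\eta^2)\le\eta\beta$. So the expectation of
$\|P^{\bar a}-P\|$ is at most $2\eta$. By Markov's inequality, the set
\[
  \mathcal G=\{\bar a\in G^k\mid\|P^{\bar a}-P\|\le4\eta\}
\]
contains at least half of $A^k$. Its density in $G^k$ is thus at least $\alpha^k/2$.

\emph{Many almost-periods.} By averaging, there is $\bar u\in G^k$ for which
\[
  X=\{x\in G\mid\bar u+(x,\dots,x)\in\mathcal G\}
\]
has density at least $\alpha^k/2$. For $x\in X$ we have
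$\|\tau_xP^{\bar u}-P\|\le4\eta$, that is, $\|P^{\bar u}-\tau_{-x}P\|\le4\eta$.
Therefore $\|\tau_{x-x'}P-P\|\le8\eta$ for all $x,x'\in X$.

Let $P'$ be the average of $\tau_{x_1-x_1'+\dots+x_j-x_j'}P$ over independent uniform
$x_i,x_i'\in X$. The triangle inequality gives
\begin{equation}\label{eq:smooth}
  \|P'-P\|\le8j\eta=\tfrac1{80}.
\end{equation}

\emph{A subspace.} Let $V$ be the common kernel of the characters $\chi$ with
$|\chi(X)|\ge1/2$. The kernel of one character of $G$ is a subspace of codimension at
most $1$. So Lemma~\ref{lem:chang} gives $\codim V=O(kL)=O(L^4)$.

Write $F_S=\sum_\chi\widehat F_S(\chi)\chi$, where $|\widehat F_S(\chi)|\le1$. Then
\[
  P'_S=\sum_\chi\widehat F_S(\chi)\,\chi(A)\,\chi(B)\,|\chi(X)|^{2j}\,\chi.
\]
By Cauchy--Schwarz and Parseval,
$\sum_\chi|\chi(A)\chi(B)|\le(\alpha\beta)^{-1/2}\le2^{L/2}$. A translation by
$v\in V$ changes only the terms with $|\chi(X)|<1/2$. So for all $S$, $h\in G$ and
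$v\in V$,
\[
  |P'_S(h+v)-P'_S(h)|\le2\cdot4^{-j}\cdot2^{L/2}\le\tfrac1{128}.
\]
Together with \eqref{eq:smooth}, this yields
\[
  \E_S\max_{h\in G,\,v\in V}|P_S(h+v)-P_S(h)|\le\tfrac2{80}+\tfrac1{128}<\tfrac1{20}.
  \qedhere
\]
\end{proof}

\end{document}
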